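\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ub}{\underline u}
\newcommand{\tv}{\tilde v}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Rea}{Re}
\title[The gradient estimate by the maximum principle]{A maximum principle proof of the gradient estimate for fully nonlinear elliptic equations on Hermitian manifolds}
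\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Song recently proved a gradient estimate for concave elliptic equations on compact Hermitian manifolds, with a right-hand side which may degenerate and is controlled only in $C^1$. Their proof passes through an auxiliary Monge-Amp\`ere equation, a stability estimate and a compactness argument. We prove the same theorem by applying the classical maximum principle to one test function, built from the solution and its logarithmic sup-convolution. The same sup-convolution gives the $L^\infty$ estimate, so that no a priori estimate or existence theorem has to be quoted.
\end{abstract}
\maketitle

\section{Introduction}
For the complex Monge-Amp\`ere equation on a compact K\"ahler manifold, the gradient of a solution can be bounded in terms of its oscillation by the maximum principle, as in the work of B\l ocki \cite{Blocki}. For the other complex Hessian equations this computation does not close. Their gradient estimate was first obtained by Dinew-Ko\l odziej \cite{DK}, from the second order estimate of Hou-Ma-Wu \cite{HMW}, a blow-up argument and a Liouville theorem. Sz\'ekelyhidi \cite{Sz} extended this scheme to general concave equations on Hermitian manifolds.

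Several other proofs have appeared this year. Chu-Liu \cite{CL} replaced the blow-up argument by a logarithmic modulus of continuity, while keeping the Hou-Ma-Wu estimate. Guo-Song \cite{GS} removed the second order estimate as well, and obtained Theorem~\ref{thm:gradient} below. They compare the solution with a smooth admissible function which is close to it in $C^0$. To find one, they prove that the solutions form a precompact family, by a stability estimate which rests on the Hermitian Calabi-Yau theorem of Tosatti-Weinkove \cite{TW} and on $L^\infty$ estimates of Guo-Phong. Subsequently Huang-Zhang-Zhang \cite{HZZ}, following Zhang-Zhang \cite{ZZ}, treated nondegenerate Hessian equations on K\"ahler manifolds through a second order estimate which is linear in the gradient. The arguments of \cite{CL,GS,HZZ} all begin by obtaining equicontinuity of the solutions from a stability estimate.

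The aim of this paper is to show that this step can be omitted altogether. We first recall the setting of \cite{GS}.

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n\ge2$ and $\chi$ a smooth real $(1,1)$-form. For a smooth real function $q$, put
\[
\chi_q=\chi+\ddbar q,\qquad A_q=\omega^{-1}\chi_q,\qquad |\nabla q|^2=g^{i\bar j}q_iq_{\bar j}.
\]
Let $\Gamma\subset\R^n$ be an open convex symmetric cone which contains the positive orthant $\Gamma_n$ and is contained in $\Gamma_1=\{\sum_i\lambda_i>0\}$. Let $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric and concave, with
\begin{equation}\label{eq:structure}
f_i=\frac{\partial f}{\partial\lambda_i}>0,\qquad f|_\Gamma>0,\qquad f|_{\partial\Gamma}=0,\qquad
\lim_{t\to\infty}f(t\lambda)=\infty\quad(\lambda\in\Gamma).
\end{equation}
We write $F(A)=f(\lambda(A))$, where $\lambda(A)$ is the vector of eigenvalues of $A$, and call $q$ \emph{admissible} if $\lambda(A_q)\in\Gamma$ on $X$. With $e_1,\dots,e_n$ the standard basis of $\R^n$, set
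\[
f_\infty(\mu)=\min_{1\le i\le n}\lim_{t\to\infty}f(\mu+te_i)\in(0,\infty].
\]

\begin{theorem}[Gradient estimate; {\cite[Theorem 1.1]{GS}}]\label{thm:gradient}
Fix a smooth admissible function $\ub$ and constants $H_0,H_1,\delta_0>0$. Let $u$ be a smooth admissible solution of
\begin{equation}\label{eq:main}
F(A_u)=h,\qquad 0<h\le H_0,\qquad \|\nabla h\|_{L^\infty}\le H_1,
\end{equation}
and assume the strict sup-slope condition
\begin{equation}\label{eq:strict}
f_\infty(\lambda(A_{\ub}))\ge h+\delta_0\quad\text{on }X.
\end{equation}
Then
\[
\|\nabla u\|_{L^\infty}\le C(X,\omega,\chi,f,\Gamma,\ub,H_0,H_1,\delta_0).
\]
In particular, the constant involves neither $\inf_Xh$ nor the second derivatives of $h$.
\end{theorem}

Here is the idea of the proof, with $\ub=0$. We compare $u$ with its own sup-convolution
\begin{equation}\label{eq:supconv}
v(x)=\max_{y\in X}\Bigl\{u(y)-\eps\log\Bigl(1+\frac{d(x,y)}{r}\Bigr)\Bigr\}.
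\end{equation}
Where $v=u$, we have $|\nabla u|\le\eps/r$ for free. Where $v>u$, two things happen. First, the equation at the two points $x$ and $y$ shows that $v-u$ is a subsolution of the linearized equation, up to an error of order $\eps$. Second, $|\nabla v|$ is at most $\eps/r$, but is as large as we please when $r$ is small. This lower bound is useful because \eqref{eq:strict} is a statement about large perturbations of rank one. Together, these facts show that, if $K=\|\nabla u\|_{L^\infty}$ is large, the function
\[
e^{-au}\bigl(N+|\nabla u|^2\bigr)+3a^2K^2(v-u)^2,
\]
with $N$ a small multiple of $K^2$, has no maximum point in $\{v>u\}$.

Two ingredients come from earlier work. The logarithmic sup-convolution, with $d^2$ in place of $d$, was introduced by Chu-Liu \cite[Section 3]{CL}. They proved that it is almost admissible by means of an affine map taken from Cheng-Xu \cite{CX}, and Lemma~\ref{lem:supconv} adapts their computation. Using $d$ itself, as in the method of Ishii-Lions \cite{IL}, is what gives the lower bound for $|\nabla v|$. The idea of absorbing the bad gradient terms by a quadratic function of $u-v$ is due to Guo-Song \cite[Proposition 3.1]{GS}. They place this function in the exponent of the weight, where it is under control only if $u-v$ is small. What is new here is that it is added to the weighted gradient, and that its error term is made small by the choice of $\eps$. We therefore never need to know that $v$ is close to $u$.

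Section~\ref{sec:supconv} contains the rank one form of \eqref{eq:strict}, the properties of $v$, and the $L^\infty$ estimate. Theorem~\ref{thm:gradient} is proved in Section~\ref{sec:gradient}.

\section{The sup-convolution of a solution}\label{sec:supconv}
From now on, $u$ is as in Theorem~\ref{thm:gradient}. We may assume that $X$ is connected. Replacing $\chi$ by $\chi_{\ub}$ and $u$ by $u-\ub$, we may also assume that $\ub=0$. A constant is called \emph{uniform} if it depends only on the data listed in the theorem. The letter $C$ and the symbol $O(\cdot)$ always refer to uniform constants.

\subsection{The linearized operator}
Recall that the Hermitian matrices with eigenvalues in $\Gamma$ form a convex set, that $F$ is smooth and concave on this set, and that $DF=\operatorname{diag}(f_1,\dots,f_n)$ at a diagonal matrix; see \cite{CNS}. In a unitary frame which diagonalizes $A_u$ at a given point $x$, we write
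\[
B_i=f_i(\lambda(A_u)),\qquad Lq=\sum_iB_iq_{i\bar i},\qquad
|\partial q|_B^2=\sum_iB_i|q_i|^2,\qquad \T=1+\sum_iB_i.
\]
Note the summand $1$ in $\T$. By concavity, every real $(1,1)$-form $\alpha$ at $x$ with eigenvalues in $\Gamma$ satisfies
\begin{equation}\label{eq:concavity}
F(\omega^{-1}\alpha)-h(x)\le\sum_iB_i(\alpha-\chi_u)_{i\bar i}.
\end{equation}

\subsection{A consequence of the strict sup-slope condition}
The following inequality takes the place of the alternative of \cite[Proposition 6]{Sz}.

\begin{lemma}\label{lem:rankone}
There are uniform constants $\kappa\in(0,1]$ and $R\ge1$ such that, at every point of $X$,
\[
-Lu+\sum_iB_i|p_i|^2\ge\kappa\T\qquad\text{for all $p\in\C^n$ with $|p|\ge R$}.
\]
\end{lemma}
\begin{proof}
Let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $\omega^{-1}\chi$, so that $\mu(X)$ is a compact subset of $\Gamma$. The functions $\min\{f(\cdot+te_n),H_0+\delta_0\}$ are concave on $\Gamma$ and increase with $t$. Their limit is finite and concave, hence continuous, and by Dini's theorem the convergence is uniform on $\mu(X)$. By \eqref{eq:strict} and $h\le H_0$, the limit is at least $h(x)+\delta_0$ at $\mu(x)$. Thus $f(\mu+te_n)\ge h+\delta_0/2$ on $X$ for a uniform $t\ge1$. By compactness, there is then a uniform $\kappa\in(0,1]$ such that, with $\one=(1,\dots,1)$,
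\begin{equation}\label{eq:margin}
\mu+te_n-\kappa\one\in\Gamma,\qquad f(\mu+te_n-\kappa\one)\ge h+\kappa\quad\text{on }X.
\end{equation}

Let $R^2=t+\max_X(\mu_n-\mu_1)$ and $|p|\ge R$, and put $\alpha_{i\bar j}=\chi_{i\bar j}-\kappa\delta_{ij}+p_i\overline{p_j}$. By the min-max principle, the $i$-th eigenvalue of $\alpha$ is at least $\mu_i-\kappa$, and the largest one is at least $\mu_1-\kappa+|p|^2\ge\mu_n+t-\kappa$. Since $\Gamma+\overline{\Gamma_n}\subset\Gamma$ and $f_i>0$, the eigenvalues of $\alpha$ lie in $\Gamma$, and $F(\omega^{-1}\alpha)\ge h+\kappa$. Now \eqref{eq:concavity} gives
\[
\kappa\le-Lu-\kappa\sum_iB_i+\sum_iB_i|p_i|^2.\qedhere
\]
\end{proof}

\subsection{The logarithmic sup-convolution}
Let $d$ be the distance function of the Riemannian metric associated with $\omega$. We scale this metric by a constant so that $|\nabla q|$ is the length of the Riemannian gradient of any real function $q$. For $\eps,r>0$, the function $v$ defined by \eqref{eq:supconv} is continuous, and $u\le v\le\max_Xu$.

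\begin{lemma}\label{lem:supconv}
There are uniform constants $\rho_0\in(0,1]$ and $C_1\ge1$ with the following property. Suppose that $\eps,r,m>0$ satisfy
\[
\max_Xu-\min_Xv\le m,\qquad \rho:=re^{m/\eps}\le\min\{\eps,\rho_0\},
\]
and let $x\in X$.
\begin{enumerate}
\item[(i)] If $v(x)=u(x)$, then $|\nabla u(x)|\le\eps/r$.
\item[(ii)] If $v(x)>u(x)$, there is a smooth function $\tv\le v$ near $x$, with $\tv(x)=v(x)$, such that at $x$
\begin{equation}\label{eq:support}
\frac\eps\rho\le|\nabla\tv|\le\frac\eps r,\qquad L(\tv-u)\ge-C_1\eps\T.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), we have $u(y)-u(x)\le(\eps/r)\,d(x,y)$ for all $y$, which gives the assertion.

In case (ii), let $y$ realize the maximum in \eqref{eq:supconv}, and put $\ell=d(x,y)$. Then $\ell>0$, and $\eps\log(1+\ell/r)=u(y)-v(x)\le m$, that is,
\begin{equation}\label{eq:near}
r+\ell\le\rho.
\end{equation}
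Fix a finite cover of $X$ by holomorphic coordinate balls, each relatively compact in a chart $U$ such that $d^2$ is smooth on $U\times U$. Choose $\rho_0$ so that any two points at distance at most $\rho_0$ lie in one of these balls, and work in a ball containing $x$ and $y$. Let $g(z)$ be the positive Hermitian matrix with $|\zeta|_\omega^2=\zeta^*g(z)\zeta$ at $z$, and define, for $z$ near $x$,
\[
P=g(y)^{-1/2}g(x)^{1/2},\qquad \Theta(z)=y+P(z-x),\qquad D(z)=d(z,\Theta(z)).
\]
The map $\Theta$ is holomorphic, $\Theta(x)=y$, and $\Theta^*\omega=\omega$ at $x$. Moreover, $y-x$ and $P-\Id$ are $O(\ell)$. We take
\[
\tv=u\circ\Theta-\eps\log(1+D/r).
\]
This function is smooth near $x$ because $D(x)=\ell>0$, and it touches $v$ from below at $x$.

Since $y$ is a critical point of the expression in braces in \eqref{eq:supconv}, the terms containing the derivative of $\Theta$ cancel in $\nabla\tv(x)$. As $d(\cdot,y)$ has a gradient of length one at $x$, we get $|\nabla\tv(x)|=\eps/(r+\ell)$. With \eqref{eq:near}, this is the first part of \eqref{eq:support}.

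For the second part, note that $d^2$ and its first derivatives vanish on the diagonal. By Taylor's formula, $d(z,z')^2=Q_{z,z'}(z'-z)$ for a real quadratic form $Q_{z,z'}$ depending smoothly on $(z,z')$. The affine map
\[
\Theta(z)-z=(y-x)+(P-\Id)(z-x)
\]
has value and derivative $O(\ell)$ at $x$. Hence the first and second derivatives of $D^2$ at $x$ are $O(\ell^2)$. Those of $D$ are therefore $O(\ell)$, and those of $\log(r+D)$ are $O(1)$, independently of $r$. Thus, at $x$,
\begin{equation}\label{eq:penalty}
L\log(1+D/r)\le C\T.
\end{equation}
Finally, the form $\alpha=\Theta^*\chi_u=\Theta^*\chi+\ddbar(u\circ\Theta)$ has the same eigenvalues at $x$ as $\chi_u$ has at $y$, and $\Theta^*\chi-\chi=O(\ell)$ at $x$. By \eqref{eq:concavity},
\[
-H_1\ell\le h(y)-h(x)\le L(u\circ\Theta-u)+C\ell\T.
\]
Since $\ell\le\eps$ and $\T\ge1$, this inequality and \eqref{eq:penalty} complete the proof.
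\end{proof}

\subsection{The \texorpdfstring{$L^\infty$}{L-infinity} estimate}
The next lemma is known, even without the dependence on $H_1$; see \cite{Sz,GP}. We include a proof from the two preceding lemmas, in order to keep the paper self-contained.

\begin{lemma}\label{lem:zeroth}
The oscillation of $u$ is bounded by a uniform constant.
\end{lemma}
\begin{proof}
Normalize $\max_Xu=0$, and set $\sigma=\kappa/(4C_1)$ and $r=e^{-3}\min\{\rho_0,\sqrt\sigma/R\}$.

Cover $X$ by finitely many open balls $U_j$ of radius $r/2$. For each $j$, fix a smooth function $\phi_j\ge0$ on $X$ with no critical point outside $U_j$: take a Morse function, and move its finitely many critical points into $U_j$ by a diffeomorphism. Write $\Delta=\tr_\omega\ddbar$. For a large uniform $b$,
\[
\Delta e^{b\phi_j}=e^{b\phi_j}\bigl(b^2|\nabla\phi_j|^2+b\Delta\phi_j\bigr)>\tr_\omega\chi\quad\text{on }X\setminus U_j,
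\]
while $\Delta u>-\tr_\omega\chi$ because $\Gamma\subset\Gamma_1$. So the maximum of $u+e^{b\phi_j}$, which is positive, is attained in $U_j$. Each $U_j$ thus contains a point where $u\ge-E$, with $E=\max_j\max_Xe^{b\phi_j}\ge1$.

Define $v$ by \eqref{eq:supconv} with $\eps=E$. By what we have just shown, $-2E\le v\le0$, and Lemma~\ref{lem:supconv} applies with $m=2E$ and $\rho=e^2r$. Let $x_0$ be a maximum point of
\[
\Psi=-u+\sigma e^{v/E},
\]
and suppose that $v(x_0)>u(x_0)$. Then $-u+\sigma e^{\tv/E}$ also has a local maximum at $x_0$. With $s=\sigma e^{v(x_0)/E}\in[e^{-2}\sigma,\sigma]$, we have at this point
\begin{align*}
0&\ge-\Bigl(1-\frac sE\Bigr)Lu+\frac s{E^2}|\partial\tv|_B^2+\frac sEL(\tv-u)\\
&\ge\Bigl(1-\frac sE\Bigr)\Bigl(-Lu+\frac s{E^2}|\partial\tv|_B^2\Bigr)-\frac\kappa4\T.
\end{align*}
Here $s/E\le1/4$ and $\sqrt s\,|\nabla\tv|/E\ge e^{-3}\sqrt\sigma/r\ge R$. By Lemma~\ref{lem:rankone}, the last line is at least $\kappa\T/2$, which is absurd. Hence $u(x_0)=v(x_0)\ge-2E$, and $-u\le\Psi(x_0)\le2E+1$ on $X$.
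\end{proof}

\section{The gradient estimate}\label{sec:gradient}
In view of Lemma~\ref{lem:zeroth}, it remains to bound the gradient by the oscillation.

\begin{proposition}\label{prop:gradient}
There is a uniform constant $C$ such that, if $0\le u\le M$ with $M\ge1$, then
\[
\|\nabla u\|_{L^\infty}\le\exp\bigl(e^{CM}\bigr).
\]
\end{proposition}

We first compute the linearized operator on the weighted gradient, which leaves a single bad term. The test function is then chosen so as to absorb it.

\subsection{Differentiating the equation}
The following computation is of a standard type; compare \cite{Blocki} and \cite[Section 3.2]{GS}.

\begin{lemma}\label{lem:weighted}
There is a uniform constant $C_2>0$ such that, for all constants $a>0$ and $N\ge1$, the function $G=N+|\nabla u|^2$ satisfies
\begin{equation}\label{eq:weighted}
e^{au}L(e^{-au}G)\ge G\,(-aLu-C_2\T)+a^2\sum_iB_i\bigl((N-1)|u_i|^2-2|u_i|^4\bigr).
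\end{equation}
\end{lemma}
\begin{proof}
We use the Chern connection of $\omega$, with torsion $T$, and write $u_{ki}=\nabla_iu_k$. The commutation formulas give
\[
\nabla_iu_{k\bar i}=\nabla_ku_{i\bar i}-\sum_pT_{ik}^pu_{p\bar i},\qquad
\nabla_{\bar i}u_{ki}=\nabla_iu_{k\bar i}+O(|\nabla u|),
\]
and the derivative of \eqref{eq:main} is $\sum_iB_i\nabla_ku_{i\bar i}=h_k-\sum_iB_i\nabla_k\chi_{i\bar i}=O(\T)$. Differentiating
\begin{equation}\label{eq:Gi}
G_i=\sum_k\bigl(u_{ki}u_{\bar k}+u_{i\bar k}u_k\bigr)
\end{equation}
once more and using $G\ge1+|\nabla u|^2$, we therefore find
\begin{equation}\label{eq:bochner}
\begin{aligned}
LG&\ge\sum_{i,k}B_i\bigl(|u_{ki}|^2+|u_{i\bar k}|^2-C|\nabla u||u_{i\bar k}|\bigr)-CG\T\\
&\ge\sum_{i,k}B_i\bigl(|u_{ki}|^2+\tfrac12|u_{i\bar k}|^2\bigr)-CG\T.
\end{aligned}
\end{equation}
Insert \eqref{eq:Gi} and \eqref{eq:bochner} into the identity
\[
e^{au}L(e^{-au}G)=LG-2a\Rea\sum_iB_iG_iu_{\bar i}+a^2\bigl(N+|\nabla u|^2\bigr)|\partial u|_B^2-aG\,Lu.
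\]
The terms containing $u_{ki}$, together with $a^2|\nabla u|^2|\partial u|_B^2$, add up to $\sum_{i,k}B_i|u_{ki}-au_ku_i|^2\ge0$. Since $A_u$ is diagonal, $u_{i\bar k}=-\chi_{i\bar k}$ for $k\ne i$. For each $i$, the terms containing $u_{i\bar k}$ are thus at least $B_i$ times
\[
\tfrac12u_{i\bar i}^2-2au_{i\bar i}|u_i|^2-Ca|\nabla u||u_i|\ge-2a^2|u_i|^4-a^2|u_i|^2-CG.
\]
The remaining terms are $a^2N|\partial u|_B^2-aG\,Lu-CG\T$, and \eqref{eq:weighted} follows.
\end{proof}

\subsection{Choice of the test function}
Assume that $0\le u\le M$ with $M\ge1$. We fix, in this order,
\begin{equation}\label{eq:parameters}
\begin{gathered}
a=\frac{C_2+2}{\kappa},\qquad \Lambda=e^{aM},\qquad \eps=\frac1{12C_1a^2\Lambda^2M},\\
\rho=\min\Bigl\{\rho_0,\frac{\eps}{4R\sqrt\Lambda}\Bigr\},\qquad r=\rho e^{-M/\eps}.
\end{gathered}
\end{equation}
These numbers depend only on $M$ and on uniform constants, and they satisfy $a\ge1$ and $r\le\rho\le\eps\le1$. Let $v$ be the sup-convolution \eqref{eq:supconv} with these values of $\eps$ and $r$. Then $0\le u\le v\le M$, and Lemma~\ref{lem:supconv} applies with $m=M$. Put
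\[
K=\|\nabla u\|_{L^\infty},\qquad N=\frac{K^2}{2\Lambda},\qquad G=N+|\nabla u|^2,
\]
so that $N\le G\le4\Lambda N$. The test function is
\[
\Phi=e^{-au}G+3a^2K^2(v-u)^2.
\]

\subsection{The maximum principle}
\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
We show that $N\le10(\eps/r)^2$. Suppose instead that
\begin{equation}\label{eq:large}
N>10(\eps/r)^2,
\end{equation}
and let $x_0$ be a maximum point of the continuous function $\Phi$. Evaluating $\Phi$ at a point where $|\nabla u|=K$ gives $\Phi(x_0)\ge K^2/\Lambda=2N$. If $v(x_0)=u(x_0)$, then Lemma~\ref{lem:supconv}(i) would give $\Phi(x_0)\le N+(\eps/r)^2<2N$. Hence $v(x_0)>u(x_0)$.

Let $\tv$ be the function given by Lemma~\ref{lem:supconv}(ii) at $x_0$, and set $w=\tv-u$. Near $x_0$ we have $0<w\le v-u\le M$, and $w=v-u$ at $x_0$. So the smooth function
\[
\widetilde\Phi=e^{-au}G+3a^2K^2w^2
\]
has a local maximum at $x_0$, where we now compute. By \eqref{eq:support}, the bounds $1\le e^{au}\le\Lambda$, and the choice of $\eps$,
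\begin{align*}
e^{au}L(3a^2K^2w^2)&=6a^2K^2e^{au}\bigl(|\partial w|_B^2+wLw\bigr)\\
&\ge6a^2K^2|\partial w|_B^2-6a^2K^2\Lambda MC_1\eps\T\\
&=6a^2K^2|\partial w|_B^2-N\T.
\end{align*}
Adding \eqref{eq:weighted} and using $1\le N\le G$, we obtain
\begin{equation}\label{eq:master}
0\ge G\bigl(-aLu-(C_2+1)\T\bigr)+a^2\sum_iB_i\Bigl[(N-1)|u_i|^2-2|u_i|^4+6K^2|w_i|^2\Bigr].
\end{equation}
Since $u_i=\tv_i-w_i$, $|\nabla\tv|\le\eps/r$ and $|\nabla u|\le K$, the quartic term satisfies
\[
2|u_i|^4\le4|u_i|^2\bigl(|\tv_i|^2+|w_i|^2\bigr)\le4(\eps/r)^2|u_i|^2+4K^2|w_i|^2.
\]
By \eqref{eq:large} and $\eps/r\ge1$, we have $N-1-4(\eps/r)^2\ge N/2$. The square bracket in \eqref{eq:master} is therefore at least
\[
\frac N2|u_i|^2+2K^2|w_i|^2\ge\frac N2\bigl(|u_i|^2+|w_i|^2\bigr)\ge\frac N4|\tv_i|^2\ge\frac G{16\Lambda}|\tv_i|^2.
\]
Dividing \eqref{eq:master} by $G$ and using $a^2\ge a$, we arrive at
\[
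0\ge a\Bigl(-Lu+\frac1{16\Lambda}|\partial\tv|_B^2\Bigr)-(C_2+1)\T.
\]
But $|\nabla\tv|\ge\eps/\rho\ge4R\sqrt\Lambda$. By Lemma~\ref{lem:rankone} with $p_i=\tv_i/(4\sqrt\Lambda)$, the right-hand side is at least $(a\kappa-C_2-1)\T=\T>0$, a contradiction.

Thus \eqref{eq:large} fails, which means that
\[
K\le\sqrt{20\Lambda}\;\frac\eps r
\le\sqrt{20\Lambda}\,\bigl(\rho_0^{-1}+4R\sqrt\Lambda\bigr)\exp\bigl(12C_1a^2\Lambda^2M^2\bigr).
\]
Since $\Lambda=e^{aM}$ and $M\ge1$, this is at most $\exp(e^{CM})$.
\end{proof}

\subsection{Proof of the gradient theorem}
\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
After the reductions at the beginning of Section~\ref{sec:supconv}, normalize $\min_Xu=0$. Lemma~\ref{lem:zeroth} gives $0\le u\le M$ for a uniform $M\ge1$, and Proposition~\ref{prop:gradient} then bounds $\|\nabla u\|_{L^\infty}$ uniformly. Returning to the original solution adds at most $\|\nabla\ub\|_{L^\infty}$ to this bound.
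\end{proof}

\begin{remark}
The subsolution has entered the proof only through \eqref{eq:margin}. The estimate therefore holds for any smooth $\ub$, admissible or not, such that the ordered eigenvalues $\mu$ of $A_{\ub}$ satisfy \eqref{eq:margin} for some $t\ge1$ and $\kappa\in(0,1]$. The constant then depends only on $X,\omega,\chi,\ub,H_1,t,\kappa$. The last two conditions in \eqref{eq:structure} have not been used.
\end{remark}

\end{document}
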